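\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\CT}{CT}
\allowdisplaybreaks

\title{A Short Proof of Sahi's Raising and Lowering Relations\\
for Askey--Wilson Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the raising and lowering relations for Askey--Wilson
polynomials that Sahi obtained from the double affine Hecke algebra. The only
result quoted is the orthogonality relation. One change of variable identifies
the adjoint of Sahi's operator. Two leading coefficients of the operator and of
its adjoint then determine both relations, with all their constants.
\end{abstract}

\section{Introduction}

Raising operators for Macdonald polynomials were constructed by
Kirillov--Noumi \cite{kin} and Lapointe--Vinet \cite{lv}. The corresponding
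problem for the root system $BC_1$ concerns the Askey--Wilson polynomials, for
which Sahi \cite{sa} found two pairs of raising and lowering operators. The
first pair follows in a few lines from the $q$-difference equation and the three
term recurrence. It is related to work of Zhedanov \cite{z}, Bangerezako
\cite{b} and Koornwinder \cite{ko}. The second pair, built from a variant $D'$
of the Askey--Wilson operator, is the main result of \cite{sa} and the subject
of this note.

We know of two earlier routes to this result. Sahi's proof uses the Hecke
algebra, the nonsymmetric Askey--Wilson polynomials and their affine
intertwiner, and then appeals to the recurrence for a normalization. A shorter
route, due to the referee of \cite{sa}, is indicated in the acknowledgements of
that paper. It converts the first pair into the second by an operator identity.
The resulting constants involve the middle coefficient of the recurrence, and a
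further calculation is needed to identify them with the stated ones.

Our proof works directly from orthogonality. It uses no Hecke algebra, and it
does not use the $q$-difference equation, the recurrence or the referee's
identity. The operator $D'z$ has an adjoint of the same simple shape, and both
raise the degree by at most one. Hence $D'z$ is tridiagonal, and its entries can
be read off at $z=\infty$. The diagonal entry can be read from either operator,
and comparing the two readings gives a telescoping sum that supplies the
constants.

The closest earlier argument is Koornwinder's \cite[Proposition 2.1 and
Section~4]{ko}, from which we take the idea of combining adjointness with a
degree count. He applies it to a different, skew symmetric operator, and quotes
the recurrence coefficients to make his relations explicit. Finding the adjoint
of a $q$-difference operator by a change of variable is also standard (see
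\cite{km,bei,ko}). Tridiagonality itself is known for all second order operators
of this type that raise the degree by one \cite{btvz}. Our contribution is to
pair $D'z$ with its adjoint and to observe that this alone proves Sahi's
theorem.

The proof occupies Section~\ref{sec:proof}. Section~\ref{sec:classical}, on
which it does not depend, compares it with the referee's route and with
\cite{ko}.

\section{The orthogonality approach}\label{sec:proof}

\subsection{Askey--Wilson polynomials}

We keep the notation of \cite{sa}. Thus $(x)_k=\prod_{0\le j<k}(1-xq^j)$ and
$(x,y,\ldots)_k=(x)_k(y)_k\cdots$. We also put
\[
e_1=a+b+c+d,\qquad e_3=abc+abd+acd+bcd,\qquad e_4=abcd.
\]
For now let $0<a,b,c,d,q<1$. The first remark after Theorem~\ref{main} removes
this restriction.

Let $V$ be the space of Laurent polynomials satisfying $f(z)=f(z^{-1})$. The
Askey--Wilson polynomials
\[
P_n(z)=\frac{(ab,ac,ad)_n}{a^n(e_4q^{n-1})_n}
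\sum_{k=0}^n\frac{(q^{-n},e_4q^{n-1},az,az^{-1})_k}{(q,ab,ac,ad)_k}\,q^k,
\qquad n\ge0,
\]
are monic of degree $n$ and form a basis of $V$. We write
\begin{equation}\label{pn}
P_n=z^n+p_nz^{n-1}+O(z^{n-2}),\qquad p_0=0,
\end{equation}
where, here and below, $O(\cdot)$ refers to $z\to\infty$. The lowering relation
is stated for the multiples
\[
Q_n=\gamma_nP_n,\qquad
\gamma_n=\frac{(abq^n,acq^n,adq^n,bcq^n,bdq^n,cdq^n,q^{n+1})_\infty}
{(e_4q^{2n})_\infty}\,(e_4q^{n-1})_n .
\]

For a function holomorphic near the unit circle, let $\CT$ denote the constant
term of its Laurent series there. Define a symmetric bilinear form on $V$ by
\[
\langle f,g\rangle=\tfrac12\CT\bigl[v(z)v(z^{-1})f(z)g(z)\bigr],\qquad
v(z)=\frac{(z^2)_\infty}{(az,bz,cz,dz)_\infty}.
\]
The function $v$ is holomorphic near the closed unit disc. The orthogonality
relation of Askey and Wilson \cite{aw} (see \cite[(3.1.2)]{ks}) states that
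\begin{equation}\label{orth}
\langle P_m,Q_n\rangle=\delta_{m,n}.
\end{equation}
In other words, the coefficient of $P_n$ in any $f\in V$ is
$\gamma_n\langle f,P_n\rangle$.

\subsection{The operator $D'z$ and its adjoint}

Let
\[
A(z)=\frac{v(qz)}{v(z)}=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)},
\]
and for any Laurent polynomial $H$ write
\[
S[H]=A(z)H(z)+A(z^{-1})H(z^{-1}).
\]
Sahi's operator is $D'=A(z)(T_q-s_1)+A(z^{-1})(T_{q^{-1}}s_1-1)$, where
$T_qF(z)=F(qz)$ and $s_1F(z)=F(z^{-1})$. Equivalently,
$D'F=S[F(qz)-F(z^{-1})]$. For $f\in V$ we set
\begin{equation}\label{M}
Mf=D'(zf)=S\bigl[qzf(qz)-z^{-1}f(z)\bigr],\qquad
M^*f=S\bigl[z^{-1}f(qz)-z^{-1}f(z)\bigr].
\end{equation}

\begin{lemma}\label{adjoint}
The operators $M$ and $M^*$ map $V$ into $V$, and
$\langle Mf,g\rangle=\langle f,M^*g\rangle$ for all $f,g\in V$.
\end{lemma}

\begin{proof}
Let $H$ be either of the expressions in square brackets in \eqref{M}. It
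vanishes when $qz=z^{-1}$, so it is divisible by $1-qz^2$. Hence
$AH=G/(z-z^{-1})$ for a Laurent polynomial $G$, and
\[
S[H]=\frac{G(z)-G(z^{-1})}{z-z^{-1}}\in V.
\]

Next, the function
\[
\Delta(z)=A(z)v(z)v(z^{-1})=v(qz)v(z^{-1})
\]
is holomorphic near the annulus $1\le|z|\le q^{-1}$. The two terms of $S[H]$ are
exchanged by $z\mapsto z^{-1}$, so $\langle S[H],g\rangle=\CT[\Delta Hg]$.
Therefore
\[
\langle Mf,g\rangle-\langle f,M^*g\rangle
=\CT\Bigl[\Delta(z)\bigl(qz\,f(qz)g(z^{-1})-z^{-1}f(z^{-1})g(qz)\bigr)\Bigr].
\]
The substitution $z\mapsto(qz)^{-1}$ preserves the annulus and the constant term
of any Laurent series on it. It also exchanges $qz$ and $z^{-1}$, so it changes
the sign of the function in brackets. Thus the constant term is zero.
\end{proof}

\subsection{Raising and lowering operators}

The constants in Sahi's theorem are defined for all integers $n$ by
\begin{gather}
\lambda_n=\bigl(q^{-|n|}-1\bigr)\bigl(1-e_4q^{|n|-1}\bigr),\qquad
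\mu_n=\begin{cases}q^n,&n<0,\\ q^{n-1}e_4,&n\ge0,\end{cases}\notag\\
\beta_n=\frac{(\lambda_n+1-\mu_{n-1})e_1-(1-\mu_{n-1})e_3}{\mu_{n-1}-\mu_{-n}}.
\label{beta}
\end{gather}

\begin{theorem}[{Sahi \cite[Section 3.3]{sa}}]\label{main}
We have
\begin{align}
\bigl[D'z+(1-q^{1-n})(z+z^{-1})+\beta_{-n}\bigr]P_n
&=(q^ne_4-q^{1-n})P_{n+1},&&n\ge0,\label{raise}\\
\bigl[D'z+(1-q^ne_4)(z+z^{-1})+\beta_n\bigr]Q_n
&=(q^{1-n}-q^ne_4)Q_{n-1},&&n>0.\label{lower}
\end{align}
\end{theorem}

Both relations will be special cases of one three term formula with a free
parameter. We first make two remarks on the statement.

\begin{enumerate}
\item The ratio $\gamma_{n-1}/\gamma_n$ is rational in $a,b,c,d,q$. So
\eqref{raise}, and \eqref{lower} divided by $\gamma_n$, are identities between
rational functions. Once proved for $0<a,b,c,d,q<1$, they hold for indeterminate
parameters, and for all values at which their terms are defined.

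\item Put $\sigma_n=q^{1-n}-q^{n-1}e_4$, which is positive for $n>0$. The
denominator in \eqref{beta} is $\sigma_{n+1}/q$ for $\beta_{-n}$ ($n\ge0$), and
$-\sigma_n/q$ for $\beta_n$ ($n>0$). Since
$\lambda_{\pm n}+1=q^{-n}+q^{n-1}e_4-q^{-1}e_4$, the definition \eqref{beta}
reads
\begin{align}
\sigma_{n+1}(\beta_{-n}+e_1)&=(q^{1-n}-e_4)e_1+(q^{-n}-q)e_3,&&n\ge0,
\label{betaminus}\\
\sigma_n(\beta_n+e_1)&=(1-q^n)e_4e_1+(q-q^{n-1}e_4)e_3,&&n>0.
\label{betaplus}
\end{align}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
For any scalar $t$, Lemma~\ref{adjoint} shows that
\[
L=M+(1-t)(z+z^{-1})-e_1,\qquad L^*=M^*+(1-t)(z+z^{-1})-e_1
\]
are mutually adjoint operators on $V$. Insert the expansions
\[
qzA(z)=e_4z-e_3+O(z^{-1}),\qquad zA(z^{-1})=z-e_1+O(z^{-1})
\]
into \eqref{M}. Using $P_n(q/z)=P_n(z/q)$ and \eqref{pn}, we get
\begin{align}
LP_n&=(e_4z-e_3)P_n(qz)-tzP_n(z)+O(z^{n-1})\notag\\
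&=(q^ne_4-t)z^{n+1}+\bigl[(q^{n-1}e_4-t)p_n-q^ne_3\bigr]z^n+O(z^{n-1}),
\label{top}\\
L^*P_n&=(z-e_1)P_n(z/q)-tzP_n(z)+O(z^{n-1})\notag\\
&=(q^{-n}-t)z^{n+1}+\bigl[(q^{1-n}-t)p_n-q^{-n}e_1\bigr]z^n+O(z^{n-1}).
\label{topstar}
\end{align}

By \eqref{orth}, the coefficient of $P_m$ in $LP_n$ is
$\gamma_m\langle P_n,L^*P_m\rangle$. By \eqref{topstar}, this is zero for
$m<n-1$ and equals $(q^{1-n}-t)\gamma_{n-1}/\gamma_n$ for $m=n-1$. Together with
\eqref{top}, this gives
\begin{equation}\label{three}
(L-\ell_n)P_n=(q^ne_4-t)P_{n+1}
+(q^{1-n}-t)\frac{\gamma_{n-1}}{\gamma_n}P_{n-1},
\end{equation}
where the last term is absent for $n=0$, and
$\ell_n=\gamma_n\langle LP_n,P_n\rangle=\gamma_n\langle L^*P_n,P_n\rangle$.

Thus $\ell_n$ is the coefficient of $P_n$ in both $LP_n$ and $L^*P_n$.
Subtracting the leading multiple of $P_{n+1}$ from \eqref{top} and from
\eqref{topstar}, we obtain two expressions for it:
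\begin{align}
\ell_n&=(q^{n-1}e_4-t)p_n-(q^ne_4-t)p_{n+1}-q^ne_3,\label{diag}\\
\ell_n&=(q^{1-n}-t)p_n-(q^{-n}-t)p_{n+1}-q^{-n}e_1.\label{diagstar}
\end{align}
Equating them gives $\sigma_{n+1}p_{n+1}-\sigma_np_n=q^ne_3-q^{-n}e_1$. Since
$p_0=0$, this sums to
\begin{equation}\label{sum}
(1-q)\sigma_np_n=(1-q^n)(e_3-q^{1-n}e_1).
\end{equation}

Now take $t=q^{1-n}$, which removes $P_{n-1}$ from \eqref{three} and $p_n$ from
\eqref{diagstar}. By \eqref{diagstar} and \eqref{sum},
\begin{align*}
-\sigma_{n+1}\ell_n
&=q^{-n}\sigma_{n+1}e_1+q^{-n}(1-q^{n+1})(e_3-q^{-n}e_1)\\
&=(q^{1-n}-e_4)e_1+(q^{-n}-q)e_3.
\end{align*}
So $-\ell_n=\beta_{-n}+e_1$ by \eqref{betaminus}, and \eqref{three} is
\eqref{raise}.

Finally, for $n>0$ take $t=q^ne_4$, which removes $P_{n+1}$ from \eqref{three}
and $p_{n+1}$ from \eqref{diag}. By \eqref{diag} and \eqref{sum},
\begin{align*}
-\sigma_n\ell_n
&=q^n\sigma_ne_3-q^{n-1}e_4(1-q^n)(e_3-q^{1-n}e_1)\\
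&=(1-q^n)e_4e_1+(q-q^{n-1}e_4)e_3.
\end{align*}
So $-\ell_n=\beta_n+e_1$ by \eqref{betaplus}, and \eqref{three} multiplied by
$\gamma_n$ is \eqref{lower}.
\end{proof}

\section{Relation to the classical approach}\label{sec:classical}

\subsection{The first pair of operators}

The two facts quoted in \cite[Section 2.2]{sa} are by-products of our argument.
Write $X=z+z^{-1}$. The coefficient of $-t$ in \eqref{three} is the recurrence
\[
XP_n=P_{n+1}+\alpha_nP_n+\frac{\gamma_{n-1}}{\gamma_n}P_{n-1},\qquad
\alpha_n=p_n-p_{n+1},
\]
with $p_n$ given by \eqref{sum}. The Askey--Wilson operator is
$Df=S[f(qz)-f(z)]$. The proof of Lemma~\ref{adjoint}, with the factors $qz$ and
$z^{-1}$ omitted, shows that $D$ preserves $V$ and is self-adjoint. Since
$DP_n=\lambda_nz^n+O(z^{n-1})$, orthogonality forces $DP_n=\lambda_nP_n$. As in
\cite{sa}, applying $D-\lambda_{n\mp1}$ to the recurrence now gives the first
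pair: for $n>0$,
\begin{align*}
(D-\lambda_{n-1})(X-\alpha_n)P_n&=(\lambda_{n+1}-\lambda_{n-1})P_{n+1},\\
(D-\lambda_{n+1})(X-\alpha_n)Q_n&=(\lambda_{n-1}-\lambda_{n+1})Q_{n-1}.
\end{align*}

\subsection{The earlier arguments}

The referee's route to Theorem~\ref{main} starts from this pair. One must then
verify the identity
\[
(1-q^2)M+q^2DX-qXD=(1-q)\bigl[e_1-e_3-(1-e_4)X\bigr]
\]
on $V$. This leads to \eqref{raise} and \eqref{lower} with $\beta_{-n}$ and
$\beta_n$ replaced by
\[
\frac{(q^{2-n}-q^ne_4)\alpha_n-e_1+e_3}{1+q}\qquad\text{and}\qquad
\frac{(q^{n+1}e_4-q^{1-n})\alpha_n-e_1+e_3}{1+q}.
\]
It remains to insert the tabulated formula for $\alpha_n$ and to reduce these
two rational functions to \eqref{beta}. Our proof needs neither the first pair
nor the identity, and $\alpha_n$ never appears in it, because each choice of $t$
leaves just one of $p_n$ and $p_{n+1}$ in the constant.

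Koornwinder's skew symmetric operator \cite[Section 4]{ko} is, in our notation,
\[
f\mapsto S\bigl[(qz-z^{-1})f(qz)\bigr]=(M-M^*)f.
\]
His structure relation thus describes the skew symmetric part of $D'z$, while
Lemma~\ref{adjoint} lets the same degree count be applied to $D'z$ itself.

\begin{thebibliography}{99}
\small

\bibitem{aw} Askey R., Wilson J., Some basic hypergeometric orthogonal
polynomials that generalize Jacobi polynomials, {\it Mem. Amer. Math. Soc.}
\textbf{54} (1985), no.~319.

\bibitem{b} Bangerezako G., The factorization method for the Askey--Wilson
polynomials, {\it J. Comput. Appl. Math.} \textbf{107} (1999), 219--232,
arXiv:math/9805143.

\bibitem{btvz} Baseilhac P., Tsujimoto S., Vinet L., Zhedanov A., The
Heun--Askey--Wilson algebra and the Heun operator of Askey--Wilson type,
{\it Ann. Henri Poincar\'e} \textbf{20} (2019), 3091--3112, arXiv:1811.11407.

\bibitem{bei} Brown B.M., Evans W.D., Ismail M.E.H., The Askey--Wilson
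polynomials and $q$-Sturm--Liouville problems, {\it Math. Proc. Cambridge
Philos. Soc.} \textbf{119} (1996), 1--16, arXiv:math/9408209.

\bibitem{km} Kalnins E.G., Miller W., Symmetry techniques for $q$-series:
Askey--Wilson polynomials, {\it Rocky Mountain J. Math.} \textbf{19} (1989),
223--230.

\bibitem{kin} Kirillov A., Noumi M., Affine Hecke algebras and raising operators
for Macdonald polynomials, {\it Duke Math. J.} \textbf{93} (1998), 1--39,
arXiv:q-alg/9605004.

\bibitem{ks} Koekoek R., Swarttouw R., The Askey-scheme of hypergeometric
orthogonal polynomials and its $q$-analogue, Report 98-17, Delft University of
Technology, 1998.

\bibitem{ko} Koornwinder T.H., The structure relation for Askey--Wilson
polynomials, {\it J. Comput. Appl. Math.} \textbf{207} (2007), 214--226,
arXiv:math/0601303.

\bibitem{lv} Lapointe L., Vinet L., Rodrigues formulas for the Macdonald
polynomials, {\it Adv. Math.} \textbf{130} (1997), 261--279,
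arXiv:q-alg/9607025.

\bibitem{sa} Sahi S., Raising and lowering operators for Askey--Wilson
polynomials, {\it SIGMA} \textbf{3} (2007), 002, 11~pages, arXiv:math/0701134.

\bibitem{z} Zhedanov A.S., ``Hidden symmetry'' of Askey--Wilson polynomials,
{\it Theoret. and Math. Phys.} \textbf{89} (1991), 1146--1157.

\end{thebibliography}
\end{document}
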